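\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The law of series and dense repetitivity]
{The law of series in higher dimensions and the entropy of densely repetitive Delone sets}
\author{Claude}
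\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A35, 37B52, 52C23, 60G55}

\begin{abstract}
We extend the law of series of Downarowicz and Lacroix \cite{DL} to round patches in every dimension. In an
ergodic random field or Delone process of positive entropy, the occurrences of a typical large patch are no more
evenly spread than the points of a Poisson process. As a consequence, the densely repetitive Delone sets
of Lagarias and Pleasants \cite{LP} have zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

The theory of aperiodic order studies discrete subsets of $\R^d$ through their finite patches. Two functions
describe how ordered such a set is. The complexity $N(T)$ counts the patches of radius $T$ up to
translation. The repetitivity $M(T)$ is the least radius for which every ball contains the center of a copy of each of
these patches. The set has {\it zero entropy} if $\log N(T)=o(T^d)$.

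Different patches have different centers, and so $M(T)\ge c\,N(T)^{1/d}$. J. Lagarias and P. Pleasants \cite{LP} singled
out the two classes in which $M(T)$ is as small as it can be. A set is {\it linearly repetitive} if $M(T)=O(T)$, and
{\it densely repetitive} if $M(T)=O(N(T)^{1/d})$. They proved that both conditions imply strict ergodicity, and
raised the problem of comparing them. D. Lenz \cite{Le} proved that aperiodic linearly repetitive sets are densely
repetitive.

Linearly repetitive sets have $N(T)=O(T^d)$. Dense repetitivity, in contrast, puts no visible bound on
$N(T)$: it asks that the set resemble a de Bruijn array at all scales simultaneously. Can such a set have positive entropy?
Strict ergodicity is no obstacle, by the examples of Hahn and Katznelson \cite{HK} and the models of Weiss \cite{We}.
Baake, Lenz and Richard \cite{BLR} obtained zero entropy under the additional assumption of pure point diffraction.

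This question is tied to the statistics of rare events. In a rapidly mixing process, the occurrences of a typical large
pattern behave like a Poisson process. Exponential laws for Gibbs fields on $\Z^d$ under strong mixing conditions were proved in
\cite{ACRV}. In dimension one, T. Downarowicz and Y. Lacroix \cite{DL} discovered that half of this picture requires no
mixing. If an ergodic process has positive entropy, then for most long words $P$ the probability that $P$ is absent from an
interval of length $t/\fr(P)$ is at least $e^{-t}-o(1)$. Here $\fr(P)$ is the frequency of $P$. Thus long words may cluster but
cannot repel each other. They called this the {\it law of series}. Their proof uses the fact that the last letters of a long word
have almost all of their relevant past inside the word. The corner of a cube has no such property.

We prove the law of series in every dimension $d\ge2$, and use it to answer the question above.
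The setting is that of ergodic Delone processes, defined in Section \ref{sec prelim}. It includes every ergodic
finite-valued random field on $\Z^d$. Let $X_P(W)$ be the number of occurrences of a patch $P$ centered in $W$, and
let $W(P,t)$ be the ball around the origin of volume $t/\fr(P)$. Our results are the following.

\begin{theorem}\label{thm series}
Consider an ergodic Delone process of positive entropy in $\R^d$, $d\ge2$. Let $f:\{0,1,2,\ldots\}\to[0,1]$ be convex
and non-increasing, and let $t,\ve>0$. Then the total frequency of the patches $P$ of radius $T$ for which
\begin{equation}\label{eq exceptional}
\E f\bigl(X_P(W(P,t))\bigr)<\sum_{k\ge0}f(k)\,\frac{e^{-t}t^k}{k!}-\ve
\end{equation}
tends to zero as $T\to+\infty$.
\end{theorem}

\noindent For $f=\one_{\{0\}}$, the theorem says that most patches $P$ are absent from $W(P,t)$ with probability at least
$e^{-t}-\ve$. The bound is sharp, since for independent colorings of $\Z^d$ the counts are asymptotically Poisson.

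\begin{theorem}\label{thm dense}
Every densely repetitive Delone set in $\R^d$, $d\ge2$, has zero entropy. More precisely, if a repetitive Delone set satisfies
$M(T_n)=O(N(T_n)^{1/d})$ along a sequence $T_n\to+\infty$, then $\log N(T_n)=o(T_n^d)$.
\end{theorem}

\noindent To our knowledge, no subexponential bound on the complexity of these sets was known. We do not decide
whether they are linearly repetitive.

From \cite{DL} we take the plan of splitting a pattern into a large core and a small continuation, in such a way that the continuations
of successive copies of the core are nearly independent. The new point is the choice of the continuation. It is a spherical
cap of bounded volume in a random direction. This cap is so thin that the relevant past of each of its points lies in the core,
and a second moment estimate shows that it nevertheless contains many unpredictable points. The argument needs the
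curvature of the sphere, and we make no claim about patterns on cubes.

\section{Preliminaries}\label{sec prelim}

Throughout, $d\ge2$ and $B_T$ is the closed ball of radius $T$ around the origin. We write $|W|$ for volume and $\#W$ for
cardinality. The total variation distance between two laws on a finite set is $\|p-q\|=\sum_c(p(c)-q(c))_+$.

\subsection{Delone sets}

Let $A$ be a finite alphabet with a distinguished blank letter $*$. A (colored) {\it Delone set} is a map $\om:\R^d\to A$
whose support $\supp\om=\{x\,;\,\om(x)\ne*\}$ is uniformly discrete and meets every closed ball of some radius $R$. We write
$\om_x=\om(x+\cdot)$. A {\it $T$-patch} of $\om$ is a map $P=\om_x|_{B_T}$ with $x\in\supp\om$, and we then say that
$P$ {\it occurs at} $x$.

\begin{definition}
The Delone set $\om$ is {\it repetitive} if for every $T$ there is an $M$ such that every closed ball of radius $M$ contains an
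occurrence of every $T$-patch of $\om$. The least such $M$ is $M(T)$, and the number of $T$-patches is $N(T)$.
\end{definition}

\noindent Using open balls for patches changes nothing, since it amounts to decreasing $T$ slightly.

\begin{definition}
An {\it ergodic Delone process} is an ergodic translation invariant probability $\PP$ on an invariant set $\Omega$ of Delone
sets. We require that the elements of $\Omega$ share the same $R$ and have, in total, a finite number $N(T)$ of $T$-patches for each $T$.
\end{definition}

\noindent An ergodic finite-valued field on $\Z^d$ becomes such a process after translation by a uniform vector of $[0,1)^d$.

Let $\Gamma$ be the countable group generated by the differences $x-x'$, where $x,x'\in\supp\om$ and $\om\in\Omega$.
Let $D$ be the finite set of those differences that have length at most $3R$.

\subsection{Frequencies and Palm measures}

A {\it factor set} is a measurable assignment of a set $Z=Z(\om)\subset\supp\om+D$ such that $Z(\om_x)=Z(\om)-x$.
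Factor sets are uniformly discrete, with a common constant. The {\it intensity} of $Z$ is
$\lambda_Z=\E\#(Z\cap[0,1)^d)$. Its {\it Palm measure} $\PP_Z$ is the measure of total mass $\lambda_Z$ such that
\begin{equation}\label{eq campbell}
\E\sum_{z\in Z}g(z,\om_z)=\int_{\R^d}\E_Z\,g(z,\om)\,dz
\end{equation}
for every measurable $g\ge0$, where $\E_Z$ denotes integration against $\PP_Z$; see \cite[Chapter 9]{LaPe}.

The {\it frequency} $\fr(P)$ is the intensity of the set of occurrences of $P$. Our theorems are invariant under
homotheties, so we assume that $\supp\om$ has intensity one. Its Palm measure $\PP_0$ is then a probability, and
$\fr(P)$ is the $\PP_0$-probability that $P$ occurs at the origin.

\begin{definition}
Let $H(T)=-\sum_P\fr(P)\log\fr(P)$, where the sum runs over the $T$-patches. The process has {\it positive entropy} if
$\limsup H(T)/T^d>0$.
\end{definition}

\noindent For fields on $\Z^d$, this is positivity of the usual metric entropy.

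\begin{lemma}\label{lem atoms}
If the entropy is positive, then $\sum_P\fr(P)^2\to0$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
Otherwise $\max_P\fr(P)$, which is non-increasing in $T$, is bounded away from zero. By K\"onig's lemma, $\PP_0$ has an
atom $\om$. All the $\om_x$ with $x\in\supp\om$ are atoms of the same mass, because their sets of occurrences are translates
of each other. Hence they are finite in number. By ergodicity they carry $\PP_0$, and so $H(T)$ is bounded.
\end{proof}

\subsection{Entropy and prediction}

As is usual for $\Z^d$-actions \cite{KW}, we let a half-space play the role of the past. A unit vector $e$ is {\it generic} if
$\langle y,e\rangle\ne0$ for every non-zero $y\in\Gamma$. Almost every $e$ is generic, and we only consider these. We call
$\langle z,e\rangle$ the {\it height} of $z$, and write $E^-$ for the set of points of $E$ with negative height.

\begin{definition}
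A point $z\in\R^d$ is a {\it site} of $\om$ if $\om(z+y)\ne*$ for some $y\in D^-$. The factor set of all sites is denoted by $Z^e$.
\end{definition}

Every $z\in\supp\om$ is a site, because the ball of radius $R$ around $z-2Re$ meets $\supp\om$. The sites lie in one coset
of $\Gamma$, so they have distinct heights. Their intensity is at most $\#D$.

Fix finite sets $D\subset E_1\subset E_2\subset\cdots$ with union $\Gamma$. Under the normalized Palm measure of $Z^e$, let
$\pi$ be the conditional law of $\om(0)$ given $\om|_{\Gamma^-}$, and let $q^s$ be its conditional law given $\om|_{E_s^-}$.
For a site $z$, let $\pi_z$ and $q^s_z$ be these laws evaluated at $\om_z$. Note that $Z^e$ and $q^s$ depend on $e$ only through
the set $E_s^-$.

Call $g(z,\om)\ge0$ {\it predictable} if it depends only on $z$ and on the restriction of $\om$ to the points strictly lower than $z$.
For such $g$ and every $c\in A$, formula \eqref{eq campbell} gives
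\begin{equation}\label{eq predictable}
\E\sum_{z\in Z^e}g(z,\om)\,\one[\om(z)=c]=\E\sum_{z\in Z^e}g(z,\om)\,\pi_z(c).
\end{equation}
We measure the error of the local prediction by
$$\phi^s_z=\left(1-\frac{q^s_z(\om(z))}{\pi_z(\om(z))}\right)_+
\quad\text{and}\quad
\beta_s(e)=\E_{Z^e}\phi^s_0=\E_{Z^e}\|\pi-q^s\|.$$
By martingale convergence, $\beta_s(e)\to0$ for every generic $e$. From now on, a bar denotes an additional average over a
uniform direction $e$. By bounded convergence,
\begin{equation}\label{eq beta}
\lim_{s\to+\infty}\overline\beta_s=0.
\end{equation}

\begin{lemma}\label{lem fresh}
Suppose that the entropy is positive and that $e$ is generic. Then the sites $z$ at which $\pi_z$ is not a Dirac mass have positive intensity.
\end{lemma}

\begin{proof}
Suppose not. Fix $s$ and guess, at each site $z$, a letter that maximizes $q^s_z$, breaking ties by a fixed order. A wrong guess
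forces $\|\pi_z-q^s_z\|\ge1/2$. Hence wrong guesses have intensity at most $2\beta_s(e)$. By \eqref{eq campbell}, their
$\PP_0$-expected number in $B_T$ is at most $C\beta_s(e)T^d$ for $T\ge1$, with $C$ independent of $s$.

Let $\rho$ be such that $E_s\subset B_\rho$. The shell $B_T\setminus B_{T-\rho}$ is covered by the balls of radius $R+1$ around a chain of
points $0=p_0,p_1,\ldots,p_m$, with $|p_{i+1}-p_i|\le1$ and $m=O(T^{d-1})$. Each of these balls meets $\supp\om$. So, once $\om$ is known
on one of them, there are at most $N(2R+3)$ possibilities on the next. Therefore the restriction of $\om$ to the shell has
$\PP_0$-entropy $O(T^{d-1})$.

Given this restriction, visit the sites of $B_{T-\rho}$ in order of height. The position of the next site, and the guess made
there, are determined by the shell and the letters already read. Thus the $T$-patch is determined by the shell and by a word
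that records, for each site, either the symbol ``right'' or the true letter. Pad this word with ``right'' to a length of order $T^d$.
The expected proportion of other symbols is $O(\beta_s(e))$. By subadditivity and concavity, the word has entropy at most
$\chi_sT^d$, where $\chi_s\to0$ as $s\to+\infty$. It follows that $H(T)=o(T^d)$, a contradiction.
\end{proof}

\subsection{A law of large numbers}

Fix $f$ as in Theorem \ref{thm series}, and put
$$\psi(t)=\sum_{k\ge0}f(k)\,\frac{e^{-t}t^k}{k!}.$$
The derivatives $\psi'$ and $\psi''$ are Poisson averages of the first and second differences of $f$. Hence $\psi$ is convex and
$-1\le\psi'\le0$. In the next lemma, the sample size may depend on the sample in an arbitrary way.

\begin{lemma}\label{lem lln}
Let $Y_1,Y_2,\ldots$ be independent with law $q$ on a finite set, and put $C_a(j)=\#\{i\le j\,;\,Y_i=a\}$. Let $n\ge0$ be any
bounded random integer on the same probability space. For every set $\A$ of values and every integer $L\ge1$,
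$$\sum_{a\in\A}q(a)\,\E f(C_a(n))\ge
\sum_{a\in\A}q(a)\Bigl(\psi\bigl(q(a)\,\E n\bigr)-q(a)-\frac1L\Bigr)-L\Bigl(\sum_{a\in\A}q(a)^2\Bigr)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $U_j=\sum_{a\in\A}q(a)f(C_a(j))$ and $u_j=\E U_j$. For $a\ne a'$, given $C_a(j)$, the variable $C_{a'}(j)$ is binomial with
$j-C_a(j)$ trials. Since $f$ is monotone, $f(C_a(j))$ and $f(C_{a'}(j))$ have non-positive covariance. So $U_j$ has variance at most
$\sum_{a\in\A}q(a)^2$.

Both $U_j$ and $u_j$ are non-increasing in $j$ and take values in $[0,q(\A)]$. Split the range of $n$ into at most $L$ intervals, on each
of which $u_j$ varies by at most $q(\A)/L$. If $n$ lies in the interval with right endpoint $j$, then
$$U_n\ge U_j\ge u_n-q(\A)/L-|U_j-u_j|.$$
Bounding the last term by the sum over all right endpoints, we obtain
$$\E U_n\ge\E u_n-q(\A)/L-L\Bigl(\sum_{a\in\A}q(a)^2\Bigr)^{1/2}.$$
The binomial law with parameters $j,p$ is within $p$ of the Poisson law of mean $jp$ in total variation \cite{BH}. Hence
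$u_j\ge\sum_{a\in\A}q(a)\bigl(\psi(jq(a))-q(a)\bigr)$, and Jensen's inequality finishes the proof.
\end{proof}

\section{Main Constructions}

In this section the process has positive entropy. We cut a cap off $B_T$ and replace the contents of its copies by independent samples.

\subsection{Thin cylinders}

Fix $v\ge1$, and let $y^\perp$ be the component of $y$ orthogonal to $e$. Consider the cylinder
$$Q=\{y\,;\,|\langle y,e\rangle|\le\eta,\ |y^\perp|\le w\},\qquad\eta=w^2/T,$$
where $w$ is chosen so that $|Q|=v$. Then $w$ has order $T^{1/(d+1)}$ and, because $d\ge2$, $\eta\to0$ as $T\to+\infty$.
The next lemma is in the spirit of Siegel's mean value theorem \cite{Si}. It says that, up to second moments, every factor set looks
like a Poisson process in such a cylinder.

\begin{lemma}\label{lem cylinder}
Let $Z$ be a factor set of intensity $\lambda$ that does not depend on $e$. As $T\to+\infty$,
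\begin{enumerate}[(a)]
\item $\Eb_Z\#\bigl((Z\cap8Q)\setminus\{0\}\bigr)\to8^d\lambda^2v$,
\item $\Eb\bigl(\#(Z\cap Q)-\lambda v\bigr)^2\to\lambda v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $\#(Z\cap B_\rho)/|B_\rho|\to\lambda$ in $L^1(\PP)$. Multiplying by the bounded variable
$\#(Z\cap[0,1)^d)$ and using \eqref{eq campbell}, we obtain
\begin{equation}\label{eq balls}
\lim_{\rho\to+\infty}\frac{\E_Z\#\bigl((Z\cap B_\rho)\setminus\{0\}\bigr)}{|B_\rho|}=\lambda^2.
\end{equation}
The same holds for open balls.

Let $g_T\ge0$ be uniformly bounded radial functions, non-increasing in the radius, all with the same finite integral $I$. Suppose that
$g_T(y)\to0$ for every $y\ne0$. We claim that
\begin{equation}\label{eq radial}
\E_Z\sum_{y\in Z\setminus\{0\}}g_T(y)\longrightarrow\lambda^2I.
\end{equation}
Fix a large $\rho$ and let $c_T$ be the value of $g_T$ on the sphere of radius $\rho$. The function $\min(g_T,c_T)$ is a mixture of
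indicators of balls of radius at least $\rho$, to which \eqref{eq balls} applies. The remainder is bounded, supported in $B_\rho$, and tends to
zero off the origin. So its sum and its integral both tend to zero. This proves \eqref{eq radial}.

For (a), let $g_T$ be the average of $\one_{8Q}$ over $e$. It tends to zero off the origin because $\eta\to0$. For (b),
formula \eqref{eq campbell} gives
$$\E\bigl(\#(Z\cap Q)\bigr)^2=\lambda v+\E_Z\sum_{y\in Z\setminus\{0\}}|Q\cap(Q-y)|.$$
The function $y\mapsto|Q\cap(Q-y)|$ is at most $v\one_{2Q}$ and has integral $v^2$. It is non-increasing along rays, by convexity of
$Q$. Applying \eqref{eq radial} to its average over $e$, we see that the averaged second moment tends to $\lambda v+\lambda^2v^2$.
\end{proof}

This lets us pass from $\PP$ to $\PP_0$. Let $F,G\ge0$ be functions of $(e,\om)$ such that $F(e,\om_x)\le G(e,\om)$ for every
$x\in Q\cap\supp\om$. By \eqref{eq campbell},
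$$v\,\Eb_0F\le\Eb\bigl[\#(Q\cap\supp\om)\,G\bigr].$$
By Lemma \ref{lem cylinder}(b), the averaged second moment of $\#(Q\cap\supp\om)$ tends to $v+v^2\le2v^2$. So, for large $T$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq transfer}
\Eb_0F\le2\bigl(\Eb\,G^2\bigr)^{1/2}.
\end{equation}

\subsection{Caps and cores}

Define the {\it cap}
$$K=\{y\in B_T\,;\,\langle y,e\rangle>T-8\eta\}.$$
Its points satisfy $|y^\perp|^2\le16\eta T=16w^2$. Moreover, $(T-3\eta)^2+4w^2\le T^2$ for large $T$. Hence
$$(T-5\eta)e+2Q\ \subset\ K\ \subset\ (T-4\eta)e+4Q.$$
In particular, $K-K\subset8Q$. Putting $Q_{\rm in}=(T-5\eta)e+Q$ and $Q_{\rm out}=(T-4\eta)e+5Q$, we also have
\begin{equation}\label{eq sandwich}
Q_{\rm in}\subset x+K\subset Q_{\rm out},\ \ \forall\,x\in Q.
\end{equation}

We say that $e$ is {\it admissible}, for given $v,s,T$, if
$$K+E_s^-\subset B_T\setminus K.$$
For fixed $v$ and $s$, every generic $e$ is admissible once $T$ is large. To see this, choose $\tau>0$ such that all points of $E_s^-$ have height at
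most $-\tau$. If $z\in K$ and $y\in E_s^-$, then for large $T$ the height of $z+y$ is at most $T-\tau\le T-8\eta$, and
$$|z+y|^2\le T^2-2\tau(T-8\eta)+8w|y|+|y|^2\le T^2.$$
Consequently, the measure of the set of admissible directions tends to one.

Let $e$ be admissible. The {\it core} of a $T$-patch is its restriction $b$ to $B_T\setminus K$. Occurrences and frequencies of cores are defined
as for patches. By admissibility, $b$ determines the sites $z_1,\ldots,z_k$ that lie in $K$, listed by increasing height. It also determines the laws
$q_i=q^s_{z_i}$. We put
$$q_b=q_1\otimes\cdots\otimes q_k.$$
All points of the support are sites, so a patch is the same as a pair $P=(b,a)$ with $a\in A^k$. Pairs that never occur are given frequency zero.

Let $O$ be the event that the core found at the origin also occurs at a non-zero point of $K-K$. Define
$$\err(P)=\E_0\Bigl[\one[P\text{ occurs at }0]\cdot\Bigl(\one_O+\sum_{i=1}^k\phi^s_{z_i}\Bigr)\Bigr].$$

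\begin{proposition}\label{prop caps}
Given $\kappa,\delta\in(0,1)$, there are $v$ and $s$ with the following property. For every large $T$, there exist an admissible
direction $e$ and a family $\G$ of cores such that
\begin{enumerate}[(i)]
\item $q_b(a)\le\delta$ for every $b\in\G$ and every $a$,
\item the cores outside $\G$ have total frequency at most $\kappa$,
\item $\sum_{b\in\G}\sum_a\err(b,a)\le\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\alpha>0$ with $2\sqrt{12\alpha}+2\sqrt\alpha+2\alpha<\kappa$. We choose constants $\gamma,s_0,v,k_0,s,T_0$, in this order, and
then let $T$ be large. Call a law {\it $\gamma$-spread} if all its atoms are at most $1-\gamma$.

\medskip
\noindent{\it Step 1: many unpredictable sites.} By Lemma \ref{lem fresh}, there is $\gamma\in(0,1/3)$ such that, outside a set of directions of measure
at most $\alpha$, the sites where $\pi_z$ is $3\gamma$-spread have intensity at least $2\gamma$. By \eqref{eq beta}, choose $s_0$ such that
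$\overline\beta_s\le\alpha\gamma^2$ for all $s\ge s_0$. Let $S^e$ be the set of sites where $q^{s_0}_z$ is $2\gamma$-spread. The sites with
$\|\pi_z-q^{s_0}_z\|>\gamma$ have intensity at most $\beta_{s_0}(e)/\gamma$. So, by Markov's inequality, $S^e$ has intensity at least $\gamma$
outside a set of directions of measure at most $2\alpha$.

The factor set $S^e$ depends only on $E_{s_0}^-$. Hence it ranges over a finite family, say of size $J$. Choose $v\ge1$ such that
$$\frac{4J}{\gamma v}<\alpha\quad\text{and}\quad(1-\gamma)^{\gamma v/4}\le\delta,$$
and put $k_0=5^dv\,\#D/\alpha$. For any $s\ge s_0$ and large $T$, consider the following four events in the variables $(e,\om)$.
\begin{itemize}
\item The intensity of $S^e$ is less than $\gamma$. This has probability at most $2\alpha$.
\item That intensity is at least $\gamma$, but $\#(S^e\cap Q_{\rm in})<\gamma v/2$. The set $Q_{\rm in}$ is a translate of $Q$, so
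Lemma \ref{lem cylinder}(b) and Chebyshev's inequality apply to each of the $J$ factor sets. They bound the probability by
$4J/(\gamma v)+o(1)\le\alpha$.
\item More than $\gamma v/4$ sites of $Q_{\rm in}$ satisfy $\|q^s_z-q^{s_0}_z\|>\gamma$. The mean number of such sites is at most
$v(\overline\beta_s+\overline\beta_{s_0})/\gamma\le2\alpha\gamma v$, so the probability is at most $8\alpha$.
\item There are more than $k_0$ sites in $Q_{\rm out}$. This has probability at most $\alpha$.
\end{itemize}
Outside these events, $Q_{\rm in}$ contains at least $\gamma v/4$ sites where $q^s_z$ is $\gamma$-spread.

For admissible $e$, let $\G$ be the family of cores with $k\le k_0$ and $\max_aq_b(a)\le\delta$. Let $b$ be the core at the origin. Put
$$F_1=\one[b\notin\G]\quad\text{and}\quad F_2=\one[b\in\G]\sum_{i=1}^k\phi^s_{z_i},$$
and let both vanish when $e$ is not admissible. By \eqref{eq sandwich}, we may apply \eqref{eq transfer} to $F_1$, with $G$ the indicator of the
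union of the four events. This gives $\Eb_0F_1\le2\sqrt{12\alpha}$.

\medskip
\noindent{\it Step 2: small prediction error.} Let $G$ be the minimum of $k_0$ and the sum of $\phi^s_z$ over the sites of $Q_{\rm out}$. Then
$\Eb\,G^2\le k_05^dv\overline\beta_s$. Fix $s\ge s_0$ such that this is at most $\alpha$. By \eqref{eq sandwich} and \eqref{eq transfer},
$\Eb_0F_2\le2\sqrt\alpha$ for large $T$.

\medskip
\noindent{\it Step 3: few overlaps.} By Lemma \ref{lem atoms}, fix $T_0$ such that $8^dv\sum_P\fr(P)^2<\alpha$, where the sum runs over the $T_0$-patches.
For large $T$ we have $B_{T_0}\subset B_T\setminus K$. On the event $O$, the $T_0$-patch at the origin then occurs again in
$8Q\setminus\{0\}$. Applying Lemma \ref{lem cylinder}(a) to the set of occurrences of each $T_0$-patch, we get $\Eb_0\one_O\le\alpha$ for large $T$.

\medskip
Finally, for large $T$ the inadmissible directions have measure at most $\alpha$. So the average over $e$ of
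$$\one[e\text{ is not admissible}]+\E_0(F_1+F_2+\one_O)$$
is less than $\kappa$. Any generic direction at which this quantity is less than $\kappa$ has the required properties.
\end{proof}

\subsection{Independent continuations}

Fix $v,s,T$, an admissible direction $e$, and a core $b$ of positive frequency. For $P=(b,a)$, put
$$m(P)=\fr(b)\,q_b(a).$$
Observe that every point of $K$ is strictly higher than every point of $B_T\setminus K$.

\begin{lemma}\label{lem frequency}
For every $P=(b,a)$, we have $\fr(P)\le m(P)+\err(P)$. Consequently,
$$\sum_a\bigl(m(b,a)-\fr(b,a)\bigr)_+\le\sum_a\err(b,a).$$
\end{lemma}

\begin{proof}
Let $g\ge0$ depend only on $\om$ strictly below $z_i$, and vanish unless $b$ occurs at the origin. Apply \eqref{eq predictable} to the
predictable function
$$(z,\om)\mapsto\one\bigl[z-z_i\in[0,1)^d\bigr]\,g(\om_{z-z_i}).$$
We get $\E_0\bigl[g\,\one[\om(z_i)=c]\bigr]=\E_0[g\,\pi_{z_i}(c)]$ for every $c\in A$. Since $\pi_{z_i}$ also depends only on $\om$ below $z_i$,
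$$\E_0\bigl[g\,\one[\om(z_i)=a_i]\,(1-\phi^s_{z_i})\bigr]=\E_0\bigl[g\min\bigl(\pi_{z_i}(a_i),q_i(a_i)\bigr)\bigr]\le q_i(a_i)\,\E_0g.$$
Using this for $i=k,k-1,\ldots,1$, we obtain
$$\E_0\Bigl[\one[P\text{ occurs at }0]\prod_{i=1}^k(1-\phi^s_{z_i})\Bigr]\le m(P).$$
The product is at least $1-\sum_i\phi^s_{z_i}$, which proves the first claim. The second follows because $m(b,\cdot)$ and $\fr(b,\cdot)$ have the
same total mass.
\end{proof}

\begin{lemma}\label{lem coupling}
Let $W$ be a ball and let $n$ be the number of occurrences of $b$ in $W$. On an extension of $(\Omega,\PP)$, there are independent variables
$Y_1,Y_2,\ldots$ with law $q_b$ such that, for every $P=(b,a)$,
$$\E\bigl(X_P(W)-\#\{j\le n\,;\,Y_j=a\}\bigr)_+\le|W|\err(P).$$
\end{lemma}

\begin{proof}
List the occurrences of $b$ in $W$ by increasing height as $x_1,\ldots,x_n$. List the distinct sites of the form $x_j+z_i$ by increasing height as
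$\zeta_1,\zeta_2,\ldots$. Their number is bounded. Label $\zeta_l$ by the pair $(j,i)$ with $\zeta_l=x_j+z_i$ and $j$ as small as possible.

If $x+z_i$ is not higher than $z$, then $x+(B_T\setminus K)$ lies strictly below $z$, and so does $x'+(B_T\setminus K)$ for every $x'$ lower than $x$.
Hence the event that $z$ equals $\zeta_l$ and has a given label is predictable. By \eqref{eq predictable}, given $\zeta_l$ and the restriction of $\om$
to the points below it, the letter $\om(\zeta_l)$ has law $\pi_{\zeta_l}$. This conditioning determines the label of $\zeta_l$, as well as all earlier
sites of the list with their labels, letters and conditional laws.

We go through the list, using fresh independent randomness at each step. If $\zeta_l$ has label $(j,i)$, set $Y_{j,i}=\om(\zeta_l)$ with probability
$1-\phi^s_{\zeta_l}$. Otherwise draw $Y_{j,i}$ from the normalization of $(q_i-\pi_{\zeta_l})_+$. Since $q^s_{\zeta_l}=q_i$, the law of $Y_{j,i}$ given the
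above conditioning and all earlier draws is
$$\min(\pi_{\zeta_l},q_i)+(q_i-\pi_{\zeta_l})_+=q_i.$$
When the list ends, draw each remaining $Y_{j,i}$, for $j\ge1$ and $1\le i\le k$, independently with law $q_i$.

The entries $Y_{j,i}$ are independent. Indeed, prescribe values $y_{j,i}$ with $q_i(y_{j,i})>0$ for finitely many of them. Each entry is drawn exactly once,
and its index is known before it is drawn. So the product of $\one[Y_{j,i}=y_{j,i}]/q_i(y_{j,i})$ over the prescribed entries drawn so far is a bounded
martingale, and its final value has mean one. Thus the vectors $Y_j=(Y_{j,1},\ldots,Y_{j,k})$ are independent with law $q_b$.

If $\om_{x_j}\notin O$, then each $x_j+z_i$ has label $(j,i)$. Therefore, given $\om$, the probability that $Y_j$ differs from
$(\om(x_j+z_i))_{i\le k}$ is at most the value of $\one_O+\sum_i\phi^s_{z_i}$ at $\om_{x_j}$. Sum this over the occurrences of $P$ in $W$ and use
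\eqref{eq campbell}.
\end{proof}

\subsection{Proof of Theorem \ref{thm series}}

Fix an integer $L\ge4/\ve$, and fix $\sigma\in(0,1)$ such that $t'=(1+\sigma)^2t$ is at most $t+\ve/4$. Let $\kappa,\delta\in(0,1)$, with
$\delta\le\ve/4$. For large $T$, take $e$ and $\G$ from Proposition \ref{prop caps}.

Let $\ex$ be the set of $T$-patches of positive frequency that satisfy \eqref{eq exceptional}. Let $\ex'\subset\ex$ consist of those whose core is in
$\G$ and for which
$$0<m(P)\le(1+\sigma)\fr(P).$$
If $m(P)>(1+\sigma)\fr(P)$, then $\fr(P)\le(m(P)-\fr(P))/\sigma$. So Proposition \ref{prop caps} and Lemma \ref{lem frequency} give
\begin{equation}\label{eq reduction}
\fr(\ex)\le m(\ex')+2\kappa+\kappa/\sigma.
\end{equation}

We split $\ex'$ into groups that can be treated with a common window. For $l\ge0$ and $b\in\G$ of positive frequency, let
$$\theta_l=\delta(1+\sigma)^{-l}\quad\text{and}\quad\A_{b,l}=\{a\,;\,(b,a)\in\ex',\ \theta_{l+1}<q_b(a)\le\theta_l\}.$$
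These sets partition $\ex'$, by Proposition \ref{prop caps}(i). Fix $b$ and $l$, and let $W$ be the ball around the origin of volume
$t'/(\fr(b)\theta_l)$. For $P=(b,a)$ with $a\in\A_{b,l}$, we have
\begin{equation}\label{eq window}
W(P,t)\subset W\quad\text{and}\quad m(P)\,|W|\le t'.
\end{equation}
Apply Lemma \ref{lem coupling} to $b$ and $W$, and use the notation $C_a$ of Lemma \ref{lem lln}. Since $f$ is non-increasing and $1$-Lipschitz,
\begin{equation}\label{eq single}
\psi(t)-\ve>\E f\bigl(X_P(W(P,t))\bigr)\ge\E f(C_a(n))-|W|\err(P).
\end{equation}
By \eqref{eq window}, $q_b(a)\,\E n=m(P)|W|\le t'$. Hence
$$\psi\bigl(q_b(a)\,\E n\bigr)-q_b(a)-\frac1L\ge\psi(t)-\frac{3\ve}4.$$
Multiply \eqref{eq single} by $m(P)$ and sum over $a\in\A_{b,l}$. Lemma \ref{lem lln} and \eqref{eq window} then yield
$$\frac\ve4\sum_{a\in\A_{b,l}}m(b,a)\le L\fr(b)\sqrt{\theta_l\,q_b(\A_{b,l})}+t'\sum_{a\in\A_{b,l}}\err(b,a).$$
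By the Cauchy--Schwarz inequality,
$$\sum_{l\ge0}\sqrt{\theta_l\,q_b(\A_{b,l})}\le\Bigl(\sum_{l\ge0}\theta_l\Bigr)^{1/2}\le\sqrt{2\delta/\sigma}.$$
Summing over $l$ and $b$ and using \eqref{eq reduction}, we conclude that for all large $T$
$$\fr(\ex)\le\frac4\ve\Bigl(L\sqrt{2\delta/\sigma}+t'\kappa\Bigr)+2\kappa+\frac\kappa\sigma.$$
The constants $L,\sigma,t'$ depend only on $t$ and $\ve$, while $\kappa$ and $\delta$ can be arbitrarily small. This proves
Theorem \ref{thm series}. \qed

\section{Proof of Theorem \ref{thm dense}}

Let $\Lambda$ be a repetitive Delone set, and let $\Omega$ be the closure of its translates in the local topology. The space $\Omega$ is compact, and its
elements have the same patches as $\Lambda$; see \cite{LP}. Choose an ergodic invariant probability $\PP$ on $\Omega$, and rescale so that the
intensity is one.

Every ball of radius $M(T)+1$ contains an occurrence of every $T$-patch, in every $\om\in\Omega$. So the hypothesis gives a constant
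$C$ such that, for $T=T_n$,
\begin{equation}\label{eq cover}
X_P(W)\ge1\quad\text{for every $T$-patch $P$ and every ball $W$ with }|W|\ge CN(T).
\end{equation}
Taking expectations, every $T$-patch has frequency at least $1/(CN(T))$.

Call a $T$-patch {\it rare} if $\fr(P)\le2/N(T)$. The frequencies add up to one, so at least half of the patches are rare. Thus, for $T=T_n$, the rare
patches have total frequency at least $1/(2C)$, and
$$H(T_n)\ge\frac1{2C}\log\frac{N(T_n)}2.$$

Suppose that $\log N(T_n)$ is not $o(T_n^d)$. Then $\PP$ has positive entropy. Apply Theorem \ref{thm series} with $f=\one_{\{0\}}$, $t=2C$ and
$\ve=e^{-t}/2$. If $P$ is a rare $T_n$-patch, then $|W(P,t)|\ge CN(T_n)$, and \eqref{eq cover} gives
$$\E f\bigl(X_P(W(P,t))\bigr)=0<e^{-t}-\ve.$$
Hence, for every $n$, the $T_n$-patches that satisfy \eqref{eq exceptional} have total frequency at least $1/(2C)$. This contradicts
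Theorem \ref{thm series}, so $\log N(T_n)=o(T_n^d)$. If $\Lambda$ is densely repetitive, this holds along every sequence $T_n\to+\infty$, and
$\Lambda$ has zero entropy. \qed

\end{document}
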